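# Weil classes on abelian varieties with many moduli

Claude

*Autonomous unpublished manuscript*

## Introduction.

Let $K$ be a CM-field of degree $2e$. Let $X$ be a complex abelian variety with $K\subset\operatorname{End}^0(X)$, and call $r=\dim_KH^1(X,\mathbb Q)$ the *rank* of $X$. The elements of
$$W_K(X)=\textstyle\bigwedge^r_KH^1(X,\mathbb Q)\subset H^r(X,\mathbb Q)$$
are the Weil classes [26]. They are Hodge classes exactly when $r=2n$ and each embedding of $K$ occurs $n$ times in the tangent space. We then say that $X$ is *of Weil type*. Once polarized, such varieties form moduli spaces of dimension $en^2$, which we call *Weil moduli spaces of rank $2n$*. For given $K$ and $n$ there are infinitely many of these, even up to isogeny; they are distinguished by a discriminant.

Moonen and Zarhin [18] reduced the Hodge conjecture for abelian varieties of dimension at most 5 to the algebraicity of Weil classes on fourfolds, which Markman [14] has since proved. In higher dimension the algebraicity of Weil classes is a central open case of the conjecture. It is known, among other places, on the following loci.

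(a) The CM-points, by OpenAI's recent theorem [19]; see also [16].

(b) The varieties $Y\otimes_{K_0}K$, where $Y$ has multiplication by the maximal real subfield $K_0$ of $K$. These have $en(n+1)/2$ moduli. Their Weil classes are polynomials in divisor classes.

(c) For $K=\mathbb Q(\sqrt{-3})$, the Prym varieties of étale cyclic triple covers of curves of genus $n+1$ (Schoen [23]). These depend on $3n$ parameters.

(d) For $e=1$, the moduli spaces of rank 4, and those of rank 6 with split discriminant (Markman [14]).

A proof announced for split eightfolds was withdrawn; see [20] and [12]. Markman's programme for higher rank [15] asks for a semiregular object, which then deforms over an entire moduli space. We show that much less is needed: it is enough to reach a little more than half of the moduli.

**(0.1) Theorem.** *Let $S$ be a Weil moduli space of rank $2n$ for $K$. Suppose that the Weil classes are algebraic at all points of an irreducible closed subvariety $Z\subset S$ of codimension $c$. Let $1\le a<n$, and assume that*

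*(i) $2c\le e(n-a)^2$, or*

*(ii) $c\le e$ and $a=n-1$.*

*Then the Weil classes are algebraic on every abelian variety of Weil type of rank $2a$ for $K$, whatever its discriminant.*

No assumption is made on the position of $Z$ or on its monodromy. For example, if $K$ is imaginary quadratic, one such hypersurface in one moduli space of eightfolds would settle the problem for all sixfolds.

Write $d_K(n)$ for the largest dimension of a subvariety of a Weil moduli space of rank $2n$ along which the Weil classes are algebraic.

**(0.2) Corollary.** *For each CM-field $K$ exactly one of the following holds.*

*(i) The Weil classes are algebraic on all abelian varieties of Weil type for $K$, and so $d_K(n)=en^2$ for all $n$.*

*(ii) There is a constant $C$ such that $\frac e2n^2+\frac e2n\le d_K(n)\le\frac e2n^2+Cn$ for all $n$.*

So the elementary locus (b) already lies at the threshold, up to a term linear in $n$.

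We next turn to deformations. For a perfect complex $E$ on $X$ let
$$\sigma_E\colon\operatorname{Ext}^2(E,E)\longrightarrow\bigoplus_{q\ge0}H^{q+2}(X,\Omega^q_X)$$
be the semiregularity map of Buchweitz and Flenner [4]. The *Weil component* of $E$ is the projection of $\operatorname{ch}_n(E)$ to $W_K(X)$; see (1.1).

**(0.3) Theorem.** *Let $X$ correspond to a point of a Weil moduli space $S$ of rank $2n$. Let $E$ be a perfect complex on $X$ with nonzero Weil component, whose Chern character remains a Hodge class along $S$. Put $c=\dim\operatorname{Ker}(\sigma_E)$. If $1\le a<n$ and $2c\le e(n-a)^2$, then the Weil classes are algebraic on all abelian varieties of Weil type of rank $2a$ for $K$.*

*In particular, if for some $\varepsilon>0$ such complexes with $c\le(\frac12-\varepsilon)en^2$ exist for infinitely many $n$, then (i) of (0.2) holds.*

Thus the kernel of the semiregularity map may be allowed to grow quadratically with $n$. Our last result says that one parameter suffices, provided that the deformation follows a straight line in the period domain. In (2.4) we write down a family $X_t$ in $S$ for which $X_0$ is of CM-type and the period matrix is $t$ times a fixed matrix of rank one.

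**(0.4) Theorem.** *The Weil classes are algebraic at every point of $S$ if and only if some perfect complex on $X_0$ with nonzero Weil component extends to the formal family $X_t$ over $\mathbb C[[t]]$.*

These results fall short of proving that Weil classes are algebraic. We do not construct new subvarieties or complexes satisfying the hypotheses, and we obtain no new unconditional case of the Hodge conjecture. What we do is reduce the amount of deformation theory that a proof has to supply.

Cancelling an auxiliary factor to pass to lower rank is an idea of Schoen [23], also used in [14]; it gives the case $c=0$ of (0.1). The Ax–Schanuel theorem [17] has been used to produce intersections with Hecke translates by Baldi, Klingler and Ullmo [2], by Eterović and Scanlon [7], and by Khelifa and Urbanik [9], and our §3 follows their method. What we add is to work on $Z\times Z$. This gives two unrelated abelian varieties the *same* auxiliary factor, which can then be cancelled although we know nothing about it beforehand. Estimating deformation spaces by the kernel of a semiregularity map goes back to [3] and [4]. Theorem (0.4) rests on the Ax–Lindemann theorem [10], which is a special case of [17].

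Section 1 deals with products, and §2 with moduli spaces. In §3 we find the auxiliary factor, and in §4 we pass from formal deformations to subvarieties of $S$. The results above are deduced in §5.

## §1. Weil classes of products.

**(1.1)** All abelian varieties carry an action of $K$, and isogenies are $K$-linear. Let $X$ have rank $r$. Then $H^1(X,\mathbb C)=\bigoplus_\sigma H^1_\sigma$, where $\sigma$ runs through the embeddings of $K$ into $\mathbb C$. Choose a generator $w_\sigma(X)$ of $\bigwedge^rH^1_\sigma$. These generators form a basis of $W_K(X)\otimes\mathbb C$.

A complex cohomology class is called algebraic if it is a $\mathbb C$-linear combination of cycle classes. For rational classes this agrees with the usual notion. We say that $X$ *satisfies* (W) if it is of Weil type and all $w_\sigma(X)$ are algebraic. This depends only on the isogeny class.

The group $K^*$ acts on the cohomology of $X$ and preserves algebraic classes. The line $\mathbb Cw_\sigma$ is the full eigenspace in $H^r(X,\mathbb C)$ for the character $\sigma^r$. Hence $W_K(X)$ has a unique $K^*$-stable complement, which defines the projection to $W_K(X)$. The projections to the lines $\mathbb Cw_\sigma$ preserve algebraic classes. A nonzero element of $W_K(X)$ has a nonzero component in each of these lines. So, if $X$ is of Weil type, (W) holds as soon as one rational algebraic class has a nonzero projection to $W_K(X)$.

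Write $\overline X$ for $X$ with the complex conjugate action of $K$.

**(1.2) Lemma.** *(i) For every $X$, the product $X\times\overline X$ satisfies* (W).

*(ii) Suppose that $X$ satisfies* (W). *Then $Y$ satisfies* (W) *if and only if $X\times Y$ does.*

*(iii) The varieties in* (b), *and all varieties of Weil type of rank 2, satisfy* (W).

*Proof.* (i) Choose a polarization whose Rosati involution induces complex conjugation on $K$. It gives a divisor class in $H^1(X)\otimes H^1(\overline X)$ of the form $\sum_\sigma\ell_\sigma$, where $\ell_\sigma\in H^1_\sigma(X)\otimes H^1_\sigma(\overline X)$ is nondegenerate. Using the action of $K^*$ on the first factor we see that each $\ell_\sigma$ is algebraic. Its $r$-th power is a nonzero multiple of $w_\sigma(X\times\overline X)$.

(ii) Clearly $Y$ is of Weil type if and only if $X\times Y$ is. We may take $w_\sigma(X\times Y)=w_\sigma(X)\otimes w_\sigma(Y)$, which gives one implication. The product of all the $w_\tau(X)$ generates the top cohomology of $X$. Therefore $w_\sigma(Y)$ is a nonzero multiple of
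$$\operatorname{pr}_{Y*}\Big(w_\sigma(X\times Y)\cdot\prod_{\tau\ne\sigma}\operatorname{pr}_X^*w_\tau(X)\Big),$$
and this gives the other.

(iii) In rank 2 the Weil classes are divisor classes, by the Lefschetz $(1,1)$-theorem. For $X=Y\otimes_{K_0}K$, a $K_0$-linear polarization of $Y$ gives a $K$-line of Hodge classes in $\bigwedge^2_KH^1(X,\mathbb Q)$. Its complexification is spanned by nondegenerate elements $\omega_\sigma\in\bigwedge^2H^1_\sigma$. These are algebraic, and $\omega_\sigma^n$ is a nonzero multiple of $w_\sigma$. $\square$

## §2. Moduli spaces.

**(2.1)** Fix a CM-type $\Phi$ of $K$. Let $V$ be a nondegenerate hermitian space over $K$ of rank $r$. Then $V\otimes_{\mathbb Q}\mathbb R=\bigoplus_{\sigma\in\Phi}V_\sigma$, where $V_\sigma$ is a complex hermitian space, say of signature $(p_\sigma,q_\sigma)$.

Let $D(V)$ be the set of tuples $x=(N_\sigma)$ of maximal negative definite subspaces $N_\sigma\subset V_\sigma$. It is open in a product of Grassmannians $\check D(V)$, and has dimension
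$$m(V)=\sum_{\sigma\in\Phi}p_\sigma q_\sigma\le er^2/4 .$$
The complex structure that is $-i$ on the $N_\sigma$ and $i$ on their orthogonal complements defines, up to isogeny, a polarized abelian variety $X_x$ with $H_1(X_x,\mathbb Q)=V$. Every abelian variety with an action of $K$ arises in this way. It is of Weil type of rank $2n$ if all signatures are $(n,n)$. An orthogonal decomposition $V=V'\oplus V''$ gives an embedding $(x,y)\mapsto x\oplus y$ of $D(V')\times D(V'')$ into $D(V)$, and $X_{x\oplus y}$ is isogenous to $X_x\times X_y$.

Put $G(V)=\operatorname{Res}_{K_0/\mathbb Q}\operatorname{SU}(V)$. For $r\ge2$ this group is almost $\mathbb Q$-simple. Its group of real points is connected and acts transitively on $D(V)$. Its rational points are dense in the real ones, and for rational $g$ the varieties $X_{gx}$ and $X_x$ are isogenous.

Choose a lattice in $V$ and a neat congruence subgroup $\Gamma\subset G(V)(\mathbb Q)$ preserving it. Let
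$$u\colon D(V)\to S(V)=\Gamma\backslash D(V)$$
be the quotient map. The variety $S(V)$ is smooth and quasi-projective and carries a polarized abelian scheme $\mathcal X$. The spaces $W_K$ form a constant local system on it. The Weil moduli spaces are the $S(V)$ with all signatures $(n,n)$.

By Landherr's theorem [11], hermitian spaces over $K$ are classified by rank, signatures and determinant modulo norms. In positive rank these invariants are subject only to the evident sign conditions. Consequently, if $p_\sigma,q_\sigma>a$ for all $\sigma$, then *every* hermitian space with all signatures $(a,a)$ is an orthogonal summand of $V$.

**(2.2) Lemma.** *Let $S=S(V)$ be a Weil moduli space of rank $2n$.*

*(i) The points satisfying* (W) *are dense for the complex topology.*

*(ii) They form a countable union of closed subvarieties. Hence, if* (W) *holds on a nonempty open subset, for the complex topology, of an irreducible subvariety, then it holds on the whole subvariety.*

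*Proof.* (i) The points $x=V^-\otimes\mathbb R$, with $V^-\subset V$ a totally negative definite $K$-subspace of rank $n$, are dense in $D(V)$. A $K$-antilinear bijection of $V^-$ with its orthogonal complement shows that $X_x$ is isogenous to a product $Y\times\overline Y$. Apply (1.2)(i).

(ii) Fix a nonzero $w\in W_K$. Consider pairs $(Y^+,Y^-)$ of subschemes of codimension at least $n$ in a fibre of $\mathcal X$. They are parametrized by countably many connected schemes $T$, each proper over $S$. The class $[Y^+]-[Y^-]$ in degree $2n$ is a flat section over $T$. For an integer $N\ge1$ it therefore equals $Nw$ either everywhere or nowhere on $T$. By (1.1), the set in question is the union of the images of those $T$ on which it equals some $Nw$. The last assertion follows from Baire's theorem. $\square$

**(2.3)** We use the following facts, where $S=\Gamma\backslash D$ is a variety $S(V)$ or a power of one, and $G$ is the corresponding group.

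(A) Let $Z\subset S$ be an irreducible closed subvariety, and let $z$ be a very general point of $u^{-1}(Z)$, with Mumford–Tate group $M$. Then $u^{-1}(Z)$ is smooth at $z$, and near $z$ it is contained in the orbit $M(\mathbb R)^+z$. The connected algebraic monodromy group of the smooth locus of $Z$ is a normal subgroup of $M^{\rm der}$. See [5], Proposition 7.5, and [1], Theorem 1. If $\dim Z>0$ this monodromy group is nontrivial, because a bounded holomorphic function on an irreducible algebraic variety is constant.

(B) Every weakly special subvariety of $S$ through a point $u(z)$ has the form $u(N(\mathbb R)^+z)$. Here $N\subset G$ is a connected $\mathbb Q$-subgroup normalized by the Mumford–Tate group of $z$. This is all we need of the definition.

(C) (Ax–Schanuel; Mok, Pila and Tsimerman [17], Theorem 1.1, applied to $Y\times Z$.) Let $Y$ be an irreducible component of the intersection of $D$ with an algebraic subvariety of $\check D$. Let $Z\subset S$ be an irreducible closed subvariety, and let $U$ be an irreducible component of $Y\cap u^{-1}(Z)$. If
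$$\dim U>\dim Y-\operatorname{codim}Z,$$
then $u(U)$ lies in a proper weakly special subvariety of $S$.

We call $Z\subset S(V)$ *Hodge generic* if it contains a point whose Mumford–Tate group contains $G(V)$. A very general point of $Z$ then has the same property.

**(2.4)** Let $S(V)$ be a Weil moduli space of rank $2n$. Write $V=V^+\oplus V^-$, with $V^+$ totally positive definite and $V^-$ totally negative definite, and choose orthogonal $K$-bases of both. Fix $\sigma\in\Phi$. Choose $\alpha,\beta\in\mathbb C^n$ such that the $n^2$ products $\alpha_i\beta_j$ are linearly independent over $\overline{\mathbb Q}$; for instance $\alpha_i=\pi^i$ and $\beta_j=\pi^{nj}$.

Let $\kappa\colon V^-_\sigma\to V^+_\sigma$ be the map with matrix $(\alpha_i\beta_j)$. For $t$ in a disc around $0$ define $x_t\in D(V)$ by
$$N_\sigma=\text{the graph of }t\kappa,\qquad N_\tau=V^-_\tau\quad(\tau\ne\sigma).$$
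We put $X_t=X_{x_t}$. This is the family in (0.4).

**(2.5) Lemma.** *The curve $t\mapsto u(x_t)$ is Zariski dense in $S(V)$.*

*Proof.* The $x_t$ form the intersection $Y$ of $D(V)$ with a line in $\check D(V)$. Suppose that the Zariski closure $Z$ of $u(Y)$ is not $S(V)$. By (C), with $U=Y$, the curve lies in a proper weakly special subvariety. By (B), and since $Y$ is irreducible, we get $Y\subset N(\mathbb R)^+x_0$ for a proper $\mathbb Q$-subgroup $N\subset G(V)$ normalized by the Mumford–Tate group of $x_0$.

Then $\mathfrak n=\operatorname{Lie}(N)_{\mathbb C}\subset\prod_\tau\mathfrak{sl}(V_\tau)$ contains $\kappa$. As $\mathfrak n$ is defined over $\overline{\mathbb Q}$, it contains all of $\operatorname{Hom}(V_\sigma^-,V_\sigma^+)$. Being defined over $\mathbb R$, it also contains $\operatorname{Hom}(V_\sigma^+,V_\sigma^-)$, and hence $\mathfrak{sl}(V_\sigma)$. Being defined over $\mathbb Q$, it then contains all the factors. This is a contradiction. $\square$

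## §3. Subvarieties of more than half the dimension.

**(3.1) Proposition.** *Let $V=V_0\oplus V'$ be an orthogonal decomposition. Let $Z\subset S(V)$ be an irreducible, Hodge generic, closed subvariety of positive dimension and of codimension $c$. Let $j\ge1$ satisfy $jc\le m(V')$. Then there is a nonempty open set $\Omega\subset D(V_0)$ with the following property. For all $x_1,\dots,x_j\in\Omega$ there is one point $y\in D(V')$ such that each of*
$$X_{x_1}\times X_y,\ \dots,\ X_{x_j}\times X_y$$
*is isogenous to a member of $Z$.*

*Proof.* We may assume that $c>0$. Write $G=G(V)$ and $D=D(V)$, and write $u$ also for the map $D^j\to S(V)^j$.

By (A), the connected monodromy group of $Z$ is a nontrivial normal subgroup of $G$, so it equals $G$. That of $Z^j$ is then $G^j$. By (A) again, there is a smooth point $z$ of $u^{-1}(Z^j)$ whose Mumford–Tate group contains $G^j$. The connected normal $\mathbb Q$-subgroups of $G^j$ are products of factors. So, by (B), one of the $j$ coordinates is constant on any proper weakly special subvariety through $u(z)$.

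For $g=(g_i)\in G(\mathbb R)^j$ and $x=(x_i)\in D(V_0)^j$ consider the embedding
$$\iota_{g,x}\colon D(V')\to D^j,\qquad y\mapsto\big(g_1(x_1\oplus y),\dots,g_j(x_j\oplus y)\big).$$
Its image is the intersection of $D^j$ with an algebraic subvariety of $\check D^j$, and each of its $j$ coordinates is injective. Fix $y^0\in D(V')$ and a point $x^0$ on the diagonal of $D(V_0)^j$. By transitivity we can choose $g^0$ with $\iota_{g^0,x^0}(y^0)=z$. Let $Y$ be the image of $\iota_{g^0,x^0}$.

We claim that every component $U$ of $Y\cap u^{-1}(Z^j)$ through $z$ has dimension exactly $m(V')-jc$. Its dimension is at least this number, which is nonnegative. If it were larger, then by (C) one coordinate would be constant on $u(U)$. That coordinate would be constant on the connected set $U$, so $U$ would be a point. This is impossible, and the claim follows.

Near $z$ the set $u^{-1}(Z^j)$ is the zero set of a holomorphic map $F$ to $\mathbb C^{jc}$. By the claim there is a small closed ball $\Delta$ of complex dimension $jc$ in $D(V')$, centred at $y^0$, on which $F\circ\iota_{g^0,x^0}$ vanishes only at $y^0$. An isolated zero of a holomorphic map between spaces of equal dimension has positive local degree. Hence $F\circ\iota_{g,x}$ has a zero in $\Delta$ for all $(g,x)$ in a neighbourhood $\mathcal U\times\Omega^j$ of $(g^0,x^0)$.

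Choose $g\in\mathcal U\cap G(\mathbb Q)^j$. For $x\in\Omega^j$ let $y$ be such a zero. Then $u(g_i(x_i\oplus y))\in Z$ for every $i$, and the corresponding abelian variety is isogenous to $X_{x_i}\times X_y$. $\square$

It remains to remove the assumption that $Z$ is Hodge generic.

**(3.2)** Let $U$ be a complex vector space and $\mathfrak m\subset\mathfrak{gl}(U)$ a reductive Lie algebra acting irreducibly. Suppose that $\mathfrak m$ contains a semisimple element $\mu$ with eigenvalues $0$ and $1$, of multiplicities $p,q>0$. Let $d$ be the dimension of the $1$-eigenspace of $\operatorname{ad}(\mu)$ in $\mathfrak m$.

Such triples have been classified; see [6], 1.3, [24], §3, and [21], §4. There is exactly one simple factor $\mathfrak m'$ not centralized by $\mu$. We have $U=U'\otimes U''$, where $\mathfrak m'$ acts irreducibly on $U'$ and $\mu$ acts through $U'$, say with multiplicities $(p',q')$. Up to the order of $p'$ and $q'$ the possibilities are as follows.

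| $\mathfrak m'$ | $U'$ | $(p',q')$ | $d$ |
|---|---|---|---|
| $\mathfrak{sl}_{p'+q'}$ | standard | arbitrary | $p'q'$ |
| $\mathfrak{sp}_{2l}$ | standard | $(l,l)$ | $l(l+1)/2$ |
| $\mathfrak{so}_{2l}$ | standard | $(l,l)$ | $l(l-1)/2$ |
| $\mathfrak{sl}_{l+1}$ | $\bigwedge^i$, $2\le i\le l-1$ | $\big(\binom li,\binom l{i-1}\big)$ | $l$ |
| $\mathfrak{so}_{l+2}$, $l\ge5$ | spin or half-spin | $p'=q'=2^{\lfloor(l-1)/2\rfloor}$ | $l$ |

If $\dim U''\ge2$ then $d\le p'q'\le pq/4$. If $\dim U''=1$ we inspect the table. In all cases we find that
$$2d\le pq+\min(p,q)\qquad\text{unless}\qquad\mathfrak m\supset\mathfrak{sl}(U).\tag{1}$$
This also holds, with $d=0$, when $pq=0$.

**(3.3) Lemma.** *Let $x\in D(V)$ have Mumford–Tate group $M$, and let $d$ be the complex dimension of $M(\mathbb R)^+x$. Suppose that $V$ has no proper nonzero $K$-stable sub-Hodge structure, and that*
$$2d>m(V)+\sum_{\sigma\in\Phi}\min(p_\sigma,q_\sigma).$$
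*Then $M$ contains $G(V)$.*

*Proof.* Let $\mathfrak m_\sigma$ be the image of $\operatorname{Lie}(M)_{\mathbb C}$ in $\mathfrak{gl}(V_\sigma)$. Define $d_\sigma$ as in (3.2), using the Hodge cocharacter. Then $d\le\sum_\sigma d_\sigma$.

By assumption $V$ is an irreducible representation of $M_K$. So $V_\sigma$ is a sum of $t$ irreducible $\mathfrak m_\sigma$-modules of equal dimension, where $t$ is independent of $\sigma$. Let $(p_i,q_i)$ be their multiplicities. As $p_i+q_i$ does not depend on $i$, Chebyshev's sum inequality gives
$$d_\sigma\le\sum_ip_iq_i\le p_\sigma q_\sigma/t .$$
Since $2d>m(V)$, we have $t=1$.

By (1) there is now a $\sigma$ with $\mathfrak m_\sigma\supset\mathfrak{sl}(V_\sigma)$. The same is true for all $\sigma$, because the $\mathfrak m_\sigma$ are obtained by extension of scalars from one Lie algebra over $K$.

By Goursat's lemma there is a partition of $\Phi$ such that $\operatorname{Lie}(M^{\rm der})_{\mathbb C}\subset\prod_\sigma\mathfrak{sl}(V_\sigma)$ is a product of diagonally embedded simple factors, one for each part. The partition is stable under $\operatorname{Aut}(\mathbb C)$, which permutes the factors $\mathfrak{sl}(V_\sigma)$ transitively. So all parts have the same size $s$. The number $d_\sigma=p_\sigma q_\sigma$ is constant on each part, and therefore $d=m(V)/s$. Hence $s=1$. $\square$

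**(3.4) Proposition.** *Let $S(V)$ be a Weil moduli space of rank $2n$, and let $1\le a<n$. Let $Z\subset S(V)$ be an irreducible closed subvariety of codimension $c$, with $2c\le e(n-a)^2$. Then there are an orthogonal decomposition $V=V_1\oplus V_2$, a point $z_2\in D(V_2)$, and an irreducible closed subvariety $Z_1\subset S(V_1)$ such that:*

*(i) the signatures of $V_1$ satisfy $p_\sigma,q_\sigma>a$;*

*(ii) $Z_1$ is Hodge generic, of positive dimension, and $2\operatorname{codim}Z_1\le\sum_\sigma(p_\sigma-a)(q_\sigma-a)$;*

*(iii) for every member $X$ of $Z_1$, the product $X\times X_{z_2}$ is isogenous to a member of $Z$.*

*Here $V_2=0$ is allowed.*

*Proof.* The assumption on $c$ says that
$$2\dim Z-m(V)\ge ea(2n-a).\tag{2}$$
Take $z$ and $M$ as in (A). Decompose $V$ orthogonally into minimal $K$-stable sub-Hodge structures at $z$, of ranks $r_1\ge r_2\ge\cdots$. These are stable under $M$, so they remain sub-Hodge structures on $u^{-1}(Z)$ near $z$. By (2) and the inequality $a<n$,
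$$\frac{en(n+a)}2<\dim Z\le\frac e4\sum_ir_i^2\le\frac{e\,n\,r_1}2 .$$
So $r_1>n+a$. Let $V_1$ be the summand of rank $r_1$ and $V_2$ its orthogonal complement, and write $z=z_1\oplus z_2$. We have $p_\sigma+q_\sigma=r_1$ and $p_\sigma,q_\sigma\le n$, which gives (i).

For suitable levels there is a natural immersion $f\colon S(V_1)\times S(V_2)\to S(V)$. Near the image of $(z_1,z_2)$, the variety $f^{-1}(Z)$ is isomorphic to the germ of $u^{-1}(Z)$ at $z$. Take the fibre of $f^{-1}(Z)\to S(V_2)$ through this point, and let $Z_1$ be an irreducible component of it containing $u(z_1)$. Then (iii) holds, and $\dim Z_1\ge\dim Z-m(V_2)$.

Let $(p'_\sigma,q'_\sigma)$ be the signatures of $V_2$. Both entries are smaller than $r_1$, so
$$m(V)-m(V_1)-m(V_2)=\sum_\sigma(p_\sigma q'_\sigma+q_\sigma p'_\sigma)\ge\sum_\sigma r_1\min(p'_\sigma,q'_\sigma)\ge m(V_2).$$
Together with (2) this yields
$$2\dim Z_1-m(V_1)\ge2\dim Z-m(V)\ge ea(2n-a).\tag{3}$$
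In particular $\dim Z_1>0$, and
$$2\operatorname{codim}Z_1\le m(V_1)-ea(r_1-a)=\sum_\sigma(p_\sigma-a)(q_\sigma-a).$$

Finally, the Mumford–Tate group $M_1$ of $z_1$ is the image of $M$ in $\operatorname{GL}(V_1)$. By (A), the orbit $M_1(\mathbb R)^+z_1$ has dimension at least $\dim Z_1$. We have
$$ea(2n-a)>en\ge\sum_\sigma\min(p_\sigma,q_\sigma).$$
So (3) and Lemma (3.3) show that $M_1\supset G(V_1)$. Thus $Z_1$ is Hodge generic. $\square$

## §4. Formal deformations.

Throughout this section $S$ is a Weil moduli space of rank $2n$, and $s\in S$. We fix a perfect complex $E$ on $X=\mathcal X_s$ with nonzero Weil component.

**(4.1) Lemma.** *Let $R$ be a complete noetherian local $\mathbb C$-domain with residue field $\mathbb C$, and let $\operatorname{Spec}R\to S$ send the closed point to $s$. Suppose that $E$ extends to a compatible system of perfect complexes over the rings $R/\mathfrak m_R^k$. Then* (W) *holds on the Zariski closure of the image of $\operatorname{Spec}R$.*

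*Proof.* By Grothendieck's existence theorem for perfect complexes on flat proper schemes [25], the system comes from a perfect complex on $\mathcal X_R$. This complex and the map to $S$ are both defined over a finitely generated $\mathbb C$-subalgebra $R_0\subset R$.

Put $T=\operatorname{Spec}R_0$. This is an irreducible variety. It carries a family of perfect complexes, and the fibre at the image of the closed point of $\operatorname{Spec}R$ is $E$. The Weil components of the fibres form a flat section over the connected space $T(\mathbb C)$, so they are all nonzero. By (1.1), condition (W) holds on the image of $T$. That image contains a dense open subset of the Zariski closure in question, and (2.2)(ii) applies. $\square$

**(4.2)** Let $\Lambda=\widehat{\mathcal O}_{S,s}$, with maximal ideal $\mathfrak m$. Let $A'\to A$ be a surjection of artinian quotients of $\Lambda$ whose kernel $I$ is killed by $\mathfrak m$. A deformation of $E$ over $A$ has an obstruction class in $\operatorname{Ext}^2(E,E)\otimes I$. This class vanishes if and only if the deformation lifts to $A'$, and it is compatible with morphisms of such extensions; see [13] and [8].

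If $\operatorname{ch}(E)$ remains a Hodge class along $S$, then the obstruction lies in $\operatorname{Ker}(\sigma_E)\otimes I$. For arbitrary small extensions and perfect complexes this is Pridham's theorem [22], combined with the degeneration of the Hodge spectral sequence. It extends results of Bloch [3] and of Buchweitz and Flenner [4].

**(4.3) Proposition.** *Suppose that $\operatorname{ch}(E)$ remains a Hodge class along $S$, and put $c=\dim\operatorname{Ker}(\sigma_E)$. Then* (W) *holds on an irreducible closed subvariety of $S$ through $s$ of codimension at most $c$.*

*Proof.* Choose a basis $\epsilon_1,\dots,\epsilon_c$ of $\operatorname{Ker}(\sigma_E)$. We construct open ideals $J_1\supset J_2\supset\cdots$ of $\Lambda$ and compatible deformations $E_k$ of $E$ over $\Lambda/J_k$. Start with $J_1=\mathfrak m$ and $E_1=E$.

By (4.2), the obstruction to lifting $E_k$ to $\Lambda/\mathfrak mJ_k$ can be written as $\sum_i\epsilon_i\otimes f_{i,k}$, with $f_{i,k}\in J_k$ determined modulo $\mathfrak mJ_k$. Put
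$$J_{k+1}=\mathfrak mJ_k+(f_{1,k},\dots,f_{c,k}).$$
Then $E_k$ has a lifting $E_{k+1}$ to $\Lambda/J_{k+1}$.

Compatibility of obstructions gives $f_{i,k+1}\equiv f_{i,k}$ modulo $\mathfrak mJ_k$. For fixed $i$ the cosets $f_{i,k}+\mathfrak mJ_k$ therefore decrease. They have a common element $f_i\in\mathfrak m$, because $\Lambda$ is linearly compact. Now $J_{k+1}=\mathfrak mJ_k+(f_1,\dots,f_c)$, and by induction
$$J_k=\mathfrak m^k+(f_1,\dots,f_c).$$
So the $E_k$ form a formal deformation over $\Lambda/(f_1,\dots,f_c)$. By Krull's theorem this ring has a quotient domain $R$ of dimension at least $\dim S-c$.

Let $Z$ be the Zariski closure of the image of $\operatorname{Spec}R$. Since $R$ is a quotient of $\widehat{\mathcal O}_{Z,s}$, we have $\dim Z\ge\dim R$. Apply (4.1). $\square$

## §5. Proof of the main results.

**(5.1)** We begin with case (i) of Theorem (0.1). Let $V_0$ be any hermitian space with all signatures $(a,a)$. We must show that $X_x$ satisfies (W) for all $x\in D(V_0)$.

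Take $V_1$, $Z_1$ and $z_2$ as in (3.4). By (3.4)(i) and (2.1) we can write $V_1=V_0\oplus V'$. By (3.4)(ii) we have $2\operatorname{codim}Z_1\le m(V')$. So Proposition (3.1) applies to $Z_1$ with $j=2$, and gives a nonempty open set $\Omega\subset D(V_0)$.

By (2.2)(i) there is a point $x_1\in\Omega$ such that $X_{x_1}$ satisfies (W). Let $x_2\in\Omega$ be arbitrary. Choose $y\in D(V')$ as in (3.1), and put $Y=X_y\times X_{z_2}$. By (3.4)(iii), both
$$X_{x_1}\times Y\qquad\text{and}\qquad X_{x_2}\times Y$$
are isogenous to members of $Z$. Hence both satisfy (W).

Lemma (1.2)(ii), applied to the first product, shows that $Y$ satisfies (W). Applied to the second, it then shows that $X_{x_2}$ does. Thus (W) holds on $\Omega$, and by (2.2)(ii) on all of $D(V_0)$.

**(5.2)** Next we treat case (ii). For $n=2$ the assertion is part of (1.2)(iii), so let $n\ge3$. Write $S=S(V)$, and take $z$ as in (A).

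Suppose that $V$ has a proper nonzero $K$-stable sub-Hodge structure at $z$, with signatures $(p_\sigma,q_\sigma)$. It persists along $u^{-1}(Z)$ near $z$. No signature is $(0,0)$ or $(n,n)$, so
$$c\ge\sum_\sigma\big(p_\sigma(n-q_\sigma)+q_\sigma(n-p_\sigma)\big)\ge en.$$
This contradicts $c\le e$. Furthermore,
$$2\dim Z-m(V)\ge e(n^2-2)>en .$$
So $Z$ is Hodge generic, by (A) and (3.3).

Given $V_0$ with all signatures $(n-1,n-1)$, write $V=V_0\oplus V'$. Then $m(V')=e\ge c$, and (3.1) applies with $j=1$. For every $x$ in a nonempty open subset of $D(V_0)$ we find $y\in D(V')$ such that $X_x\times X_y$ satisfies (W). The factor $X_y$ is of Weil type of rank 2. By (1.2), condition (W) holds for $X_x$, and (2.2)(ii) extends it to all of $D(V_0)$. This proves Theorem (0.1).

**(5.3)** The lower bound in (0.2)(ii) always holds, by the locus (b) and (1.2)(iii). Suppose that (0.2)(i) fails, say in rank $2a$. By (0.1), for all $n>a$,
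$$d_K(n)<en^2-\tfrac e2(n-a)^2<\tfrac e2n^2+ean .$$
For $n\le a$ we have $d_K(n)\le en^2\le ean$. So (0.2)(ii) holds with $C=ea$. The two alternatives exclude each other, as one sees by taking $n$ large. This proves Corollary (0.2).

**(5.4)** The first assertion of Theorem (0.3) follows from (4.3) and (0.1)(i). For the second, fix $a$. For all sufficiently large $n$ we have $(1-2\varepsilon)n^2\le(n-a)^2$, so the first assertion applies.

**(5.5)** We finish with Theorem (0.4). The formal arc $\operatorname{Spec}\mathbb C[[t]]\to S$ has Zariski dense image, by (2.5). If a complex as in the theorem exists, then (W) holds on all of $S$ by (4.1).

Conversely, suppose that (W) holds on all of $S$. By Baire's theorem, one of the proper $S$-schemes $T$ in the proof of (2.2)(ii) maps onto $S$. It carries flat families $Y^+$ and $Y^-$ with $[Y^+]-[Y^-]=Nw$.

By the valuative criterion of properness, the arc lifts to $T$ after a substitution $t=\tau^k$. Pull back $\mathcal O_{Y^+}\oplus\mathcal O_{Y^-}[1]$ to $\mathbb C[[\tau]]$, and push it forward along the finite flat extension $\mathbb C[[t]]\subset\mathbb C[[\tau]]$. We obtain a perfect complex on the family over $\mathbb C[[t]]$. Its restriction to $X_0$ has $\operatorname{ch}_n=kNw$, which is a nonzero Weil class. $\square$
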